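\documentclass[12pt,a4paper]{article}
\usepackage[width=17cm,height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{indentfirst}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Quest}[Thm]{Question}

\title{\bf Slowly Growing Universal Entire Curves\\
in Projective Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Huynh and Xie proved that $\mathbb{CP}^n$ carries universal entire
curves of arbitrarily slow transcendental growth, which are hypercyclic for
all translations in countably many prescribed directions. We derive their
theorem from Baire's theorem and the fact that the area of a rational curve
is bounded by its degree.
\end{abstract}

\section{Introduction}

In 1929, Birkhoff~\cite{Birkhoff} found an entire function whose translates
are dense among all entire functions. The same property makes sense in the
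space $\mathscr{M}_n$ of holomorphic maps $\mathbb{C}\to\mathbb{CP}^n$, with
the topology of locally uniform convergence. Write
$\mathsf{T}_ah(z):=h(z+a)$, and call $h\in\mathscr{M}_n$ {\em universal} if
$\{\mathsf{T}_ah:a\in\mathbb{C}\}$ is dense in $\mathscr{M}_n$.

The growth of $h$ is measured by its area function and its Nevanlinna
characteristic function,
\[
A_h(t):=\int_{|z|<t}h^*\omega_{\sf FS},
\qquad
T_h(r):=\int_1^r A_h(t)\,\frac{\mathrm{d}t}{t},
\]
where $\omega_{\sf FS}=\frac{i}{2\pi}\partial\bar\partial\log\|Z\|^2$ is the
Fubini--Study form. For $n=1$, Dinh and Sibony~\cite[Problem~9.1]{DS} asked
the following.

\begin{Quest}
How slowly can $T_h$ grow when $h$ is universal?
\end{Quest}

A universal curve is not rational, so $T_h(r)/\log r\to+\infty$
(cf.~\cite{NW}). Chen, Huynh and Xie showed that there is no other lower
bound.

\begin{Thm}[{\cite[Theorem~1.2]{CHX}}]\label{thm-universal}
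Let $n\geqslant1$, and let $\phi:\mathbb{R}_+\to\mathbb{R}_+$ be positive and
continuous, with $\phi(r)\to+\infty$ as $r\to+\infty$. Then some universal
curve $h\in\mathscr{M}_n$ satisfies
\begin{equation}\label{eq-growth}
T_h(r)\leqslant\phi(r)\log r,\qquad\forall\,r\geqslant1.
\end{equation}
\end{Thm}

Their full result also prescribes the translations. One calls $h$
{\em hypercyclic} for $\mathsf{T}_a$ if the orbit
$\{\mathsf{T}_{ma}h:m=1,2,\dots\}$ is dense in $\mathscr{M}_n$. Such a curve
is in particular universal.

\begin{Thm}[{\cite[Theorem~1.3]{CHX}}]\label{thm-main}
Let $n$ and $\phi$ be as above, and let $E\subset[0,2\pi)$ be countable. Then
some universal curve $h\in\mathscr{M}_n$ satisfies~\eqref{eq-growth} and is
hypercyclic for every $\mathsf{T}_a$ with $a\neq0$ and $\arg a\in E$.
\end{Thm}

In~\cite{CHX}, the curve is an infinite sum of translated rational maps. The
error terms are controlled on a system of separated discs, and $T_h(r)$ is
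estimated on several ranges of $r$, by the First Main Theorem and by a
computation with $\omega_{\sf FS}$. (A rescaling replaces this computation in
the related work~\cite{CGX} on frequent hypercyclicity.) Guo and
Xie~\cite[Theorem~B]{GX1} gave a second proof, valid in several variables,
based on an algorithm that produces slowly growing universal maps between
Euclidean spaces. In~\cite{GX2} they obtained these Euclidean maps from
operator theory on weighted Banach spaces, in the tradition of Chan and
Shapiro~\cite{ChanShapiro}.

We give a short self-contained proof of Theorem~\ref{thm-main}, which contains
Theorem~\ref{thm-universal}. The idea is to impose the bound on $A_h$ rather
than on $T_h$, and to patch only two rational curves. Suppose that
$A_f<\phi$, and add to $f$ a distant translate of $g$. The degree of the sum
has a bound independent of the translation, so the area stays below $\phi$
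beyond a fixed radius. Up to that radius it stays below $\phi$ by continuity.
This is the whole growth estimate. Baire's theorem then supplies the curve,
though not by an explicit formula. No series of rational maps, separation
conditions, First Main Theorem or auxiliary Banach spaces are needed.

Several ingredients come from earlier work. Adding translates of rational
maps that vanish at infinity is the idea of~\cite{CHX} (see also~\cite{LM}),
and the statement of Lemma~\ref{lem-dense} is theirs. Campana and
Winkelmann~\cite{CW} used the degrees of approximating rational curves to
obtain dense entire curves of order zero. The category argument is that of
Birkhoff's transitivity theorem (cf.~\cite{GP}); here it is run in a closed
subset of $\mathscr{M}_n$ on which the growth bound holds automatically.
Lemma~\ref{lem-ray} is also known: see \cite[Theorem~8]{CS} for entire
functions, \cite{CMP} for linear semigroups, and \cite{GX1} for Oka targets.
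All the lemmas are proved below.

\medskip\noindent
{\bf Convention.} For a holomorphic map $F:\mathbb{C}\to\mathbb{C}^{n+1}$,
$F\not\equiv0$, we write $[F]\in\mathscr{M}_n$ for the curve obtained after
cancelling the common zeros of its components. Every curve has a
{\em reduced} representation $[F]$, in which $F$ has no zero. The zero
polynomial has degree $-\infty$.

\section{Preparations}

The space $\mathscr{M}_n$ is completely metrizable and has a countable base,
being closed in the space of continuous maps from $\mathbb{C}$ to the compact
metric space $\mathbb{CP}^n$. The map $(a,f)\mapsto\mathsf{T}_af$ is jointly
continuous, since each curve is uniformly continuous on compact sets.

\subsection{Area and Degree}

For each $f\in\mathscr{M}_n$ the form $f^*\omega_{\sf FS}$ is smooth and
nonnegative, so $A_f$ is continuous and nondecreasing. We recall two
classical facts.

\begin{Lem}\label{lem-area}
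\leavevmode
\begin{enumerate}
\item[(i)] If $f_k\to f$ in $\mathscr{M}_n$, then $A_{f_k}\to A_f$ uniformly
on bounded intervals.
\item[(ii)] If $f=[P]$ for a polynomial map $P$ of degree at most $d$, then
$A_f(t)\leqslant d$ for all $t$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) By Weierstrass' theorem in local charts, the derivatives converge as
well. Hence $f_k^*\omega_{\sf FS}\to f^*\omega_{\sf FS}$ locally uniformly.

(ii) Cancelling common factors lowers the degree, so we may assume that $P$
has no zero. Then
$f^*\omega_{\sf FS}=\frac1{2\pi}\Delta\log\|P\|\,\mathrm{d}x\wedge\mathrm{d}y$,
and Green's formula gives
\[
A_f(t)=\int_0^{2\pi}
\frac{\operatorname{Re}\langle zP'(z),P(z)\rangle}{\|P(z)\|^2}
\bigg|_{z=te^{i\theta}}\frac{\mathrm{d}\theta}{2\pi}.
\]
As $t\to+\infty$, the integrand tends uniformly to $\deg P$. Since $A_f$ is
nondecreasing, $A_f\leqslant\deg P\leqslant d$.
\end{proof}

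\subsection{Rational Approximations}

Our model curves form the set
\[
\mathscr{R}:=\big\{[p_0:p_1:\dots:p_n]\ :\ p_j\in\mathbb{C}[z],\
\deg p_0>\deg p_j\text{ for }1\leqslant j\leqslant n\big\}.
\]
Cancelling common factors preserves the condition on the degrees.

\begin{Lem}\label{lem-dense}
The set $\mathscr{R}$ is dense in $\mathscr{M}_n$.
\end{Lem}

\begin{proof}
Let $f=[F]$ be a reduced representation, and put
\[
P_k(z):=\sum_{j<k}F^{(j)}(0)\,\frac{z^j}{j!}
+\Big(\frac{z^k}{k!},0,\dots,0\Big).
\]
Then $[P_k]\in\mathscr{R}$, and $P_k\to F$ locally uniformly. As $F$ has no
zero, $[P_k]\to f$.
\end{proof}

\section{Construction}

We turn to Theorem~\ref{thm-main}. On $[1,+\infty)$, the function
$r\mapsto\min_{t\geqslant r}\phi(t)$ is positive, continuous, nondecreasing,
unbounded, and at most $\phi$. We may therefore assume that $\phi$ itself is
nondecreasing.

\subsection{Patching Two Model Curves}

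Consider the model curves of small area,
\[
\mathscr{S}:=\{f\in\mathscr{R}\ :\ A_f(t)<\phi(t)
\text{ for all }t\geqslant1\}.
\]
This set is nonempty, as it contains the constant curve $[1:0:\dots:0]$.

\begin{Lem}\label{lem-patch}
Let $f\in\mathscr{S}$ and $g\in\mathscr{R}$. There are curves $h_c$,
$c\in\mathbb{C}$, which belong to $\mathscr{S}$ for all large $|c|$ and
satisfy
\[
h_c\to f,\qquad \mathsf{T}_ch_c\to g\qquad\text{as }|c|\to+\infty.
\]
\end{Lem}

\begin{proof}
Take reduced polynomial representations $f=[p_0:p]$ and $g=[q_0:q]$, where
$p=(p_1,\dots,p_n)$ and $q=(q_1,\dots,q_n)$. The rational maps $u:=p/p_0$ and
$v:=q/q_0$ vanish at infinity. Define
\[
h_c(z):=[1:u(z)+v(z-c)].
\]
Then
\begin{align*}
h_c(z)&=[p_0(z):p(z)+p_0(z)\,v(z-c)],\\
\mathsf{T}_ch_c(z)&=[q_0(z):q(z)+q_0(z)\,u(z+c)].
\end{align*}
On any fixed disc, $v(z-c)$ and $u(z+c)$ are holomorphic for large $|c|$ and
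tend uniformly to $0$. Since $(p_0,p)$ and $(q_0,q)$ have no zero, both limits
follow.

Put $d:=\deg p_0+\deg q_0$. Over the common denominator
$p_0(z)\,q_0(z-c)$, which has degree $d$, the components of $u(z)+v(z-c)$
have numerators of degree less than $d$. Thus, for every $c$, we have
$h_c\in\mathscr{R}$, and $A_{h_c}\leqslant d$ by Lemma~\ref{lem-area}(ii).
Fix $R>1$, independent of $c$, such that $\phi>d$ on $[R,+\infty)$. Then
$A_{h_c}<\phi$ on $[R,+\infty)$.

On $[1,R]$, the continuous function $\phi-A_f$ has a positive minimum, and
$A_{h_c}\to A_f$ uniformly by Lemma~\ref{lem-area}(i). So for large $|c|$ we
have $A_{h_c}<\phi$ on $[1,R]$ too, and $h_c\in\mathscr{S}$.
\end{proof}

\subsection{Growth Rate and Universality}

Let $\mathscr{X}$ be the closure of $\mathscr{S}$ in $\mathscr{M}_n$. It is
nonempty and completely metrizable. By Lemma~\ref{lem-area}(i), every
$h\in\mathscr{X}$ has $A_h\leqslant\phi$ on $[1,+\infty)$, whence
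\begin{equation}\label{eq-X}
T_h(r)\leqslant\int_1^r\phi(t)\,\frac{\mathrm{d}t}{t}
\leqslant\phi(r)\log r,
\qquad\forall\,h\in\mathscr{X},\quad\forall\,r\geqslant1.
\end{equation}

\begin{Lem}\label{lem-baire}
For every $a\neq0$, the curves $h\in\mathscr{X}$ that are hypercyclic for
$\mathsf{T}_a$ on $\mathscr{M}_n$ form a dense $G_\delta$ subset of
$\mathscr{X}$.
\end{Lem}

\begin{proof}
For a nonempty open set $U\subset\mathscr{M}_n$, the set
\[
G_U:=\{h\in\mathscr{X}\ :\ \mathsf{T}_{ma}h\in U
\text{ for some integer }m\geqslant1\}
\]
is open in $\mathscr{X}$. By Lemma~\ref{lem-dense}, there is some
$g\in\mathscr{R}\cap U$. Given $f\in\mathscr{S}$, the curves $h_{ma}$ of
Lemma~\ref{lem-patch} lie in $G_U$ for large $m$ and tend to $f$. So the
closure of $G_U$ contains $\mathscr{S}$, and $G_U$ is dense in $\mathscr{X}$.
The set in the statement is the intersection of the $G_U$ over the nonempty
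members $U$ of a countable base of $\mathscr{M}_n$. Baire's theorem concludes
the proof.
\end{proof}

\subsection{End of the Proof}

It remains to pass from one translation to the whole ray through it.

\begin{Lem}\label{lem-ray}
Let $b\neq0$, and let $a$ be a positive real multiple of $b$. If
$h\in\mathscr{M}_n$ is hypercyclic for $\mathsf{T}_b$, then it is hypercyclic
for $\mathsf{T}_a$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem-baire}, some curve $g$ is hypercyclic for $\mathsf{T}_a$.
Choose integers $k_j\geqslant1$ with $\mathsf{T}_{k_jb}h\to g$. Rounding
$k_jb/a$ up to an integer $m_j\geqslant1$, write $m_ja=k_jb+s_ja$ with
$s_j\in[0,1)$. Along a subsequence, $s_j$ converges to some $s$, and so
\[
\mathsf{T}_{m_ja}h=\mathsf{T}_{s_ja}\big(\mathsf{T}_{k_jb}h\big)
\longrightarrow\mathsf{T}_{sa}g.
\]
Thus the closure $Y$ of the $\mathsf{T}_a$-orbit of $h$ contains
$\mathsf{T}_{sa}g$. Since $\mathsf{T}_aY\subset Y$, it contains the whole
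$\mathsf{T}_a$-orbit of $\mathsf{T}_{sa}g$. This orbit is dense, being the
image of the orbit of $g$ under the homeomorphism $\mathsf{T}_{sa}$. Hence
$Y=\mathscr{M}_n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-universal} and~\ref{thm-main}]
By Lemma~\ref{lem-baire} and Baire's theorem, some $h\in\mathscr{X}$ is
hypercyclic for $\mathsf{T}_{e^{i\theta}}$ for all $\theta$ in the nonempty
countable set $E\cup\{0\}$. In particular, $h$ is universal. It
satisfies~\eqref{eq-growth} by~\eqref{eq-X}, and by Lemma~\ref{lem-ray} it is
hypercyclic for every $\mathsf{T}_a$ with $a\neq0$ and $\arg a\in E$.
\end{proof}

\end{document}
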